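# A quantum Hörmander theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hörmander theorem for Lindblad equations with nonlinear Hamiltonian and jump operators. If the iterated Poisson brackets of the data separate pairs of phase-space points uniformly, then every initial state immediately acquires a smooth Wigner function. Brackets of any depth are allowed, and the estimates hold in trace norm with explicit dependence on Planck's constant. The classical, pointwise Hörmander condition does not suffice. For analytic data without friction, separation of pairs is necessary on compact sets for the uniform $L^2$ estimate. We also prove that the Lindblad and Fokker–Planck semigroups are close in operator norm on the trace class, far beyond the Ehrenfest time, when the diffusion strength is at least $\hbar^\beta$ with $\beta<4/3$.

## 1. Introduction

Franz, Léandre and Schott [FLS] built a non-commutative Malliavin calculus with the stated goal of extending Malliavin's hypoellipticity theorem to quantum processes. They showed that a state has a smooth Wigner density if its iterated commutators with position and momentum are trace class. They left open the application to quantum stochastic differential equations, where the dynamics itself has to create this regularity.

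For a Hudson–Parthasarathy equation [HP] with vacuum noise, the state of the system obeys the Lindblad equation

$$
\partial_t\rho=\frac1{i\hbar}[H,\rho]+\frac{\varepsilon^2}{\hbar^2}\sum_j\Big(L_j\rho L_j^*-\tfrac12L_j^*L_j\rho-\tfrac12\rho L_j^*L_j\Big)\tag{1}
$$

on $L^2(\mathbb R^n)$. Here $\varepsilon^2$ is the diffusion strength. The problem is to find a bracket condition that makes $\rho_t$ smooth for every $\rho_0$.

**Previous results.** For quadratic $H$ and linear $L_j$, the semigroup is explicit. Fagnola and Girotti [FG] proved that it smooths all states if and only if a rank condition holds. Plastow and Schubert [PS] related Hörmander's condition to decoherence times in this Gaussian case.

For nonlinear data, the closest results compare (1) with its classical Fokker–Planck equation.

- Hernández, Ranard and Riedel [HRR1] treat nondegenerate diffusion, $\varepsilon^2\gg\hbar^{4/3}$, and mixtures of coherent states. They compare both evolutions with an auxiliary Gaussian mixture. They leave open a direct comparison in trace norm and in $L^1$ [HRR1, §1.2]. In [HRR2] they show by example that the exponent $4/3$ is the threshold.
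- For nondegenerate diffusion, Galkowski and Zworski [GZ] give a Hilbert–Schmidt comparison. Li [Li] gives a trace-norm comparison for self-adjoint $L_j$ and $\varepsilon^2\ge\hbar$.
- Smith [Sm] treats the degenerate case of a Schrödinger Hamiltonian with $L_j$ linear in position, where one bracket suffices. His comparison is in trace norm for $\varepsilon^2\sim\hbar$, and in Hilbert–Schmidt norm down to $\hbar^{4/3}$.

These comparisons start from regular initial data, and the smoothing they use is that of the classical equation.

**What is new.** We prove smoothing for the non-Gaussian quantum equation itself, for all initial states and arbitrary bracket depth (Theorem 1). We deduce a direct trace-norm correspondence for all initial states, down to the threshold exponent (Theorem 2). We also show that the quantum problem requires a condition on pairs of points (Theorem 4).

The proof adapts Kohn's proof [Ko] of Hörmander's theorem [Hö1] to Moyal brackets, which are nonlocal operators. The pairing in rule (R2) below is inspired by Villani's mixed terms [Vi]. That decoherence is governed by differences of the jump symbols along pairs of trajectories appears, at a formal level, in Ozorio de Almeida [Oz].

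## 2. Results

### Setting

Fix any set of parameter pairs $(\hbar,\varepsilon)$ with $0<\hbar\le\varepsilon\le1$. It may be the single pair $(1,1)$. Functions may depend on the parameters. **All constants and symbol bounds, in hypotheses and conclusions, are uniform over this set.** Put

$$
\mu=\hbar/\varepsilon,\qquad\kappa=\max(1,\hbar/\varepsilon^2),\qquad\theta_0=\hbar^2/\varepsilon^3 .
$$

Write $z=(x,p)\in\mathbb R^d$ with $d=2n$, and $\{a,c\}=\partial_xa\cdot\partial_pc-\partial_pa\cdot\partial_xc$. Let $S_{(k)}$ be the class of smooth functions with

$$|\partial^\alpha a|\le C_\alpha\langle z\rangle^{\max(k-|\alpha|,0)}.$$

Call $a\in S_{(1)}$ *tame* if $|\partial^\alpha a|\le C_\alpha\langle z\rangle^{-1}$ for $|\alpha|\ge2$.

Let $H=\operatorname{Op}(h)$ and $L_j=\operatorname{Op}(\ell_j)$ be $\hbar$-Weyl quantizations, with finitely many $\ell_j=a_j+ib_j$. We assume throughout:

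**(A)** $h\in S_{(2)}$ is real and $\ell_j\in S_{(1)}$. Either all $\ell_j$ are real, or $\varepsilon^2\le\hbar$ and the non-real $\ell_j$ are tame.

Set $\gamma=0$ in the first case and $\gamma=\varepsilon^2/\hbar\le1$ in the second. List the functions $a_j,b_j$ as $q_1,q_2,\dots$. The classical drift is

$$
Vc=v\cdot\nabla c=\{c,h\}+\gamma\sum_j\big(b_j\{c,a_j\}-a_j\{c,b_j\}\big).
$$

By (A), $v\in S_{(1)}$. Let $\varphi_t$ be its flow. Call a real $c\in S_{(1)}$ *admissible* if $Vc\in S_{(1)}$ and, when $\gamma\ne0$, $c$ is tame. Every real tame function is admissible. In particular the coordinates are admissible.

### The bracket condition

Write $\Delta c=c(z)-c(z')$.

**Definition.** The *resolved* functions form the smallest class of real functions in $S_{(1)}$ that contains the $q_i$ and obeys two rules.

**(R1)** If $c$ is resolved, so is $\varepsilon\{q_i,c\}$.

**(R2)** A real $g\in S_{(1)}$ is resolved if, for all $z,z'$,

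$$
|\Delta g|^2\le C\sum_i|\Delta c_i|^2+\sum_k\Delta(Vc_k')\,\Delta e_k .\tag{2}
$$

Here the sums are finite and possibly empty, the $c_i$ and $c_k'$ are resolved, and the $c_k'$ and $e_k$ are admissible.

The **two-point condition (H₂)** is that all coordinates $z_k$ are resolved. The **one-point condition (H₁)** is defined in the same way, with $\Delta c$ replaced by $\nabla c(z)\cdot y$ for $y\in\mathbb R^d$. Letting $z'\to z$ shows that (H₂) implies (H₁).

The basic case is as follows. Let $\Phi$ be the vector of all functions obtained from the $q_i$ by at most $r$ applications of $V$ and the operators $\varepsilon\{q_i,\cdot\}$. Suppose its components are admissible. This is automatic if $|\partial^\alpha h|\lesssim\langle z\rangle^{2-|\alpha|}$ and $|\partial^\alpha\ell_j|\lesssim\langle z\rangle^{1-|\alpha|}$. Taking $g=e=Vc'$ in (2) shows that all components are resolved. Hence (H₂) holds if

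$$
|\Phi(z)-\Phi(z')|\ge c|z-z'|,\tag{3}
$$

and (H₁) holds if $|d\Phi(z)y|\ge c|y|$. The latter is the classical uniform Hörmander condition. Thus the classical condition asks that the brackets define an *immersion* of phase space, and the quantum condition asks for an *embedding*.

**Examples satisfying (H₂).**

1. *Position coupling.* Take $h=|p|^2/2+U(x)$ with $U\in S_{(2)}$, and $\ell_j=x_j$ for $j\le n$. Then $Vx_j=p_j$.

2. *An anharmonic chain with noise at one end.* Take the single jump symbol $\ell=x_1$ and
$$h=\sum_i\big(p_i^2/2+U(x_i)\big)+\sum_{i<n}I(x_{i+1}-x_i),$$
with $U,I\in S_{(2)}$ and $I''\ge c>0$. We have $Vx_i=p_i$ and
$$\Delta(Vp_i)\,\Delta x_{i+1}\ge\tfrac c2|\Delta x_{i+1}|^2-C\sum_{k\le i}|\Delta x_k|^2 .$$
So $x_1,p_1,x_2,\dots,p_n$ are resolved in turn.

3. *Degenerate nonlinear noise.* Take $n=1$, $\varepsilon=1$, any $h$, $\ell_1=p$ and $\ell_2=x-\sin x$. Then $x=\ell_2+\{p,\{p,\ell_2\}\}$.

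### The theorems

We identify $\rho$ with its Wigner function $f$, so that $\rho=(2\pi\hbar)^n\operatorname{Op}(f)$. Let $\|f\|_{\rm tr}$ be the trace norm of $\rho$. Derivatives of $f$ correspond to commutators of $\rho$ with position and momentum, divided by $\pm i\hbar$. Put $D=-i\partial$, $\Lambda=\langle\varepsilon D\rangle$ and $\|f\|_s=\|\Lambda^sf\|_{L^2}$. An unmarked norm is the $L^2$ norm.

Let $U_t$ be the semigroup of (1), acting on Wigner functions. Let $U_t^0$ be the Fokker–Planck semigroup, with generator

$$
\mathcal L^0f=-\operatorname{div}(vf)+\frac{\varepsilon^2}2\sum_i\{q_i,\{q_i,f\}\}.
$$

Both are constructed in Section 4.

**Theorem 1 (smoothing).** *Assume (H₂).*

*(a) For all real $s,s'$ there are $C,N$ such that $\|U_tf\|_{s'}\le Ct^{-N}\|f\|_s$ for $0<t\le2$.*

*(b) For every multi-index $\alpha$ and every $\delta>0$ there are $C,N$ such that, for all $t>0$,*

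$$
\|(\varepsilon D)^\alpha U_tf\|_{\rm tr}\le\frac{C\kappa^\delta}{\min(t,1)^N}\|f\|_{\rm tr},\qquad
\|(\varepsilon D)^\alpha U_tf\|_{L^1}\le\frac{C\kappa^C}{\min(t,1)^N}\|f\|_{\rm tr}.
$$

*In particular, for every initial state and every $t>0$, all iterated commutators of $\rho_t$ with position and momentum are trace class. Its Wigner function lies in $W^{k,p}(\mathbb R^d)$ for all $k$ and all $1\le p\le\infty$.*

For $\varepsilon^2\ge\hbar$ we have $\kappa=1$, so the bounds do not depend on $\hbar$.

**Theorem 2 (correspondence).** *Fix $\delta>0$ and suppose $\theta:=\theta_0\kappa^\delta\le1$. Let $t\ge1$.*

*(a) Under (H₂), for both the trace norm and the $L^1$ norm,*

$$\|U_t-U_t^0\|_{\rm tr\to tr}\le e^{C\theta t}-1,\qquad\|U_t-U_t^0\|_{L^1\to L^1}\le e^{C\theta t}-1 .$$

*(b) Under (H₁) alone, there is an even integer $m$ such that*

$$\|(U_t-U_t^0)f\|_{\rm tr}\le(e^{C\theta t}-1)\|\Lambda^mf\|_{\rm tr}.$$

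If $\varepsilon^2\ge\hbar^\beta$ with $\beta<4/3$, and $\delta$ is small, then $\theta$ is at most a positive power of $\hbar$. The correspondence then lasts for a negative power of $\hbar$, whereas the Ehrenfest time is of order $\log(1/\hbar)$. In (b), $\|\Lambda^mf\|_{\rm tr}$ is bounded for mixtures of coherent states when $\varepsilon^2\le\hbar$.

**Corollary 3 (loss of Wigner negativity).** *Assume (H₂) and $\varepsilon^2\ge\hbar$. For every initial state and all $t\ge1$, the negative part of the Wigner function of $\rho_t$ has integral at most $C\hbar/\varepsilon^2$.*

**Theorem 4 (two points are needed).**

*(a) Let $h,\ell_j$ be real and independent of the parameters. Suppose that for some $t_0>0$ we have $\|\Lambda U_{t_0}f\|\le C\|f\|$ for all $0<\hbar\le\varepsilon\le1$. Then*

$$
\Gamma(z,z'):=\sum_j\int_0^{t_0}|\ell_j(\varphi_tz)-\ell_j(\varphi_tz')|^2dt\ge c\min(1,|z-z'|^2).
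$$

*If the data are also real analytic, then on each compact set (3) holds for some $r$ and $c$.*

*(b) For $n=1$, $h=0$ and $\ell=(\cos x,\sin x,\cos p,\sin p)$, the classical equation is the heat equation and (H₁) holds. Yet $U_t$ does not improve Sobolev regularity, and $\|U_t-U_t^0\|_{\rm tr\to tr}\ge1-e^{-2\pi^2t}$.*

We do not treat superquadratic Hamiltonians, and we do not claim that the factor $\kappa^\delta$ is needed. Tameness differs somewhat from the technical conditions on complex jump symbols in [HRR1, GZ].

## 3. Calculus on Wigner functions

We use the standard classes $S(m)$, in which every derivative is $O(m)$, and three facts from [Zw, Chapter 4].

- Symbols in $S(1)$ give bounded operators on $L^2$.
- The Moyal product $\#_\tau$ maps $S(m_1)\times S(m_2)$ to $S(m_1m_2)$, uniformly for $0\le\tau\le1$.
- By Taylor's formula in $\tau$, the remainder of order $N$ in $a\#_\tau c$ is $\tau^N$ times an average of combinations of $\partial^\alpha a\,\#_{\tau'}\partial^\beta c$, with $|\alpha|=|\beta|=N$ and $\tau'\le\tau$. So only derivatives of order at least $N$ enter its bounds.

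With $\#=\#_\hbar$, put

$$
\mathcal A_ac=\{a,c\}_\hbar=\frac{a\#c-c\#a}{i\hbar},\qquad\mathcal S_ac=a\circ c=\frac{a\#c+c\#a}2,\qquad Y_a=\varepsilon\mathcal A_a .
$$

For $a,c\in S_{(2)}$, both $\{a,c\}_\hbar-\{a,c\}$ and $a\circ c-ac$ lie in $\hbar^2S(1)$. Associativity gives

$$
\begin{aligned}
[\mathcal A_a,\mathcal A_c]&=\mathcal A_{\{a,c\}_\hbar},&[\mathcal A_a,\mathcal S_c]&=\mathcal S_{\{a,c\}_\hbar},\\
\mathcal A_a\mathcal S_c+\mathcal A_c\mathcal S_a&=\mathcal A_{a\circ c},&\mathcal S_a\mathcal S_c&=\mathcal S_{a\circ c}+\tfrac{\hbar^2}4\mathcal A_c\mathcal A_a .
\end{aligned}\tag{4}
$$

Expanding (1) gives $\partial_tf=\mathcal Lf$, where

$$
\mathcal L=X_0+\tfrac12\sum_iX_i^2,\qquad X_i=Y_{q_i},\qquad X_0=\mathcal A_h+\gamma\sum_j(\mathcal A_{a_j}\mathcal S_{b_j}-\mathcal A_{b_j}\mathcal S_{a_j}).
$$

Sums over the $X_i$ always exclude $X_0$.

These are pseudodifferential operators on $\mathbb R^d$. Let $\mathbf{Op}_\tau$ denote Weyl quantization on $\mathbb R^d$ with parameter $\tau$. Put $\Omega(\zeta_x,\zeta_p)=(-\zeta_p,\zeta_x)$ and $z^\pm=z\pm\Omega\zeta/2$. Then

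$$
a\#f\#c=\mathbf{Op}_\hbar\big(a(z^+)c(z^-)\big)f .\tag{5}
$$

Substituting $\zeta=\mu\eta$, we get

$$
Y_c=-i\,\mathbf{Op}_\varepsilon(\tilde c),\qquad\tilde c(z,\eta)=\frac{c(z^+)-c(z^-)}\mu=\int_{-1/2}^{1/2}\nabla c(z+s\mu\Omega\eta)\cdot\Omega\eta\,ds .\tag{6}
$$

This formula is the source of the two-point condition.

We use four classes of operators:

- $\mathcal B=\mathbf{Op}_\hbar S(1)$. It contains $\mathcal S_r$ and $\hbar\mathcal A_r$ for $r\in S(1)$.
- $\mathcal D^k$, the sums $\sum_{|\alpha|\le k}B_\alpha(\varepsilon D)^\alpha$ with $B_\alpha\in\mathcal B$.
- $\Psi^m=\mathbf{Op}_\varepsilon S(\langle\eta\rangle^m)$. Its elements satisfy $\|Af\|_s\lesssim\|f\|_{s+m}$.
- $\Sigma^m$, the elements of $\Psi^m$ whose symbol $r$ also satisfies $\partial_\eta r\in S(\langle\eta\rangle^{m-1})$.

Orders add under composition in each class. Since $\mu\le1$, we have $\mathcal D^k\subset\Psi^k$. The identity

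$$
\mathbf{Op}_\hbar(r\zeta_k)=\mu\Big(\mathbf{Op}_\hbar(r)\,\varepsilon D_k+\tfrac\varepsilon{2i}\mathbf{Op}_\hbar(\partial_{z_k}r)\Big)\tag{7}
$$

shows that $\mathbf{Op}_\hbar S(\langle\zeta\rangle)\subset\mathcal D^1$.

By the first-order remainder formula, the product of operators in $\Sigma^m$ and $\Sigma^{m'}$ equals the quantization of the product of their symbols, modulo $\Psi^{m+m'-1}$. Hence

$$
[\Sigma^m,\Sigma^{m'}]\subset\Psi^{m+m'-1}.\tag{8}
$$

**Lemma 5.** *Let $c,e\in S_{(1)}$ be real.*

*(a) $Y_c$ is skew-symmetric and lies in $\mathcal D^1\cap\Sigma^1$. Also $[Y_c,Y_e]=Y_{\varepsilon\{c,e\}_\hbar}\in Y_{\varepsilon\{c,e\}}+\mathcal B$, with $\{c,e\}_\hbar\in S(1)$.*

*(b) $X_0+X_0^*\in\mathcal B$.*

*(c) If $c$ is admissible, then $[X_0,Y_c]\in-Y_{Vc}+\sum_i\mathcal BX_i+\mathcal B\subset\mathcal D^1$.*

*(d) Uniformly in $w\in\mathbb R^d$, $\ [X_0,z_k]+v_k(w)\in\sum_l\mathcal B\,(z_l-w_l)+\mu\mathcal D^1$.*

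*(e) $[\Lambda^s,Y_c]\in\Sigma^s$ and $[\Lambda^s,X_0]\in\Psi^s$.*

*(f) $\mathcal L-\mathcal L^0=\theta_0E$ with $E\in\mathcal D^4$.*

*Proof.* Part (a) follows from (4), (6) and (7), since $\partial_\eta\tilde c=\frac12\Omega^T(\nabla c(z^+)+\nabla c(z^-))\in S(1)$. Part (b) follows from $\mathcal A_a\mathcal S_b+(\mathcal A_a\mathcal S_b)^*=\mathcal S_{\{a,b\}_\hbar}$.

(c) We have $[\mathcal A_h,Y_c]=Y_{\{h,c\}_\hbar}$. For a friction term, (4) gives

$$
[\mathcal A_a\mathcal S_b-\mathcal A_b\mathcal S_a,Y_c]=Y_{b\circ\{a,c\}_\hbar-a\circ\{b,c\}_\hbar}+2Y_a\mathcal S_{\{b,c\}_\hbar}-2Y_b\mathcal S_{\{a,c\}_\hbar}.
$$

The last two terms lie in $\sum\mathcal BX_i+\mathcal B$, again by (4). Here $a,b,c$ are tame, so $\{a,c\}_\hbar-\{a,c\}\in\hbar^2S(\langle z\rangle^{-1})$. Therefore $b\circ\{a,c\}_\hbar\in b\{a,c\}+\hbar^2S(1)$, and likewise with $a$ and $b$ exchanged. Finally, $Y_{\hbar^2r}\in\mathcal B$ for $r\in S(1)$.

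(d) Multiplication by $z_k$ is $\mathcal S_{z_k}$, and $[\mathcal A_h,z_k]=\mathcal S_{\{h,z_k\}}$. With $r=\{a,z_k\}\in S(1)$, (4) gives

$$
[\mathcal A_a\mathcal S_b,z_k]=\mathcal S_{r\circ b}+\tfrac{\hbar^2}4\big(\mathcal A_b\mathcal A_r-\mathcal A_a\mathcal A_{\{b,z_k\}}\big)\in\mathcal S_{rb}+\mu\mathcal D^1 .
$$

Here we used $\hbar^2\mathcal A_b\mathcal A_r=\mu Y_b(\hbar\mathcal A_r)$. Thus $[X_0,z_k]\in-\mathcal S_{v_k}+\mu\mathcal D^1$.

The symbol of $\mathcal S_{v_k}-v_k(w)$ is $\frac12\sum_\pm(v_k(z^\pm)-v_k(w))$. By Taylor's formula it is a combination of the $z_l-w_l$ and the $\zeta_l$, with coefficients bounded in $S(1)$. Now use (7) and its analogue for $z_l-w_l$, whose ordering error lies in $\hbar\mathcal B$.

(e) By the first-order remainder formula, the symbol of $[\Lambda^s,\mathbf{Op}_\varepsilon r]$ is an average of Moyal products of $\partial_{\eta_k}\langle\eta\rangle^s$ and $\varepsilon\partial_{z_k}r$. For $Y_c$, the second factor is a symbol of class $\Sigma^1$, by (a) applied to $\partial_kc$. For $X_0$, it is the symbol of $[\varepsilon\partial_k,X_0]$. This operator lies in $\Psi^1$, by (c) applied to a coordinate.

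(f) Taylor expansion in $\zeta$ gives, for $a\in S_{(2)}$,

$$
\mathcal A_a-\{a,\cdot\}=\hbar^{-1}\sum_{|\alpha|=3}\mathbf{Op}_\hbar(r_\alpha\zeta^\alpha).
$$

Each $r_\alpha$ is a weighted average of third derivatives of $a$ at the points $z+s\Omega\zeta$, $|s|\le1/2$. By (7) and $\mu^3/\hbar=\theta_0$, this operator lies in $\theta_0\mathcal D^3$. That handles the Hamiltonian term and the squares $X_i^2$.

For a friction term, write

$$
\mathcal A_a\mathcal S_b-\{a,b\,\cdot\}=\mathcal A_a(\mathcal S_b-b)+(\mathcal A_a-\{a,\cdot\})\,b .
$$

Taylor expansion gives $\mathcal S_b-b\in\mu^2\mathcal D^2$, so the first term lies in $\theta_0\mathcal D^3$. In the second, tameness gives $r_\alpha\in S(\langle\zeta\rangle/\langle z\rangle)$, while $b\in S(\langle z\rangle)$. By (7), Leibniz' rule and $\mathbf{Op}_\hbar S(\langle\zeta\rangle)\subset\mathcal D^1$, it lies in $\theta_0\mathcal D^4$. ∎

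The symbols (6) do not gain further decay from repeated $\eta$-derivatives. The following weak Gårding inequality is enough for us.

**Lemma 6.** *If $r\ge0$ and $\mathbf{Op}_\varepsilon r\in\Sigma^2$, then $\langle\mathbf{Op}_\varepsilon(r)u,u\rangle\ge-C\|u\|_{3/4}^2$.*

*Proof.* Let $\phi$ be a smooth probability density supported in $|y|\le1/2$, and put

$$r^\sharp(z,\eta)=\int r(z,\eta+\langle\eta\rangle^{1/2}y)\phi(y)\,dy\ge0 .$$

Since $\partial_\eta r\in S(\langle\eta\rangle)$, we have $r-r^\sharp\in S(\langle\eta\rangle^{3/2})$. This difference contributes $O(\|u\|_{3/4}^2)$.

Changing variables so that $\eta$-derivatives fall on the mollifier gives $|\partial_z^\alpha\partial_\eta^\beta r^\sharp|\lesssim\langle\eta\rangle^{2-|\beta|/2}$. The dilation $z=\varepsilon z'$ turns $\mathbf{Op}_\varepsilon r^\sharp$ into $\mathbf{Op}_1$ of a symbol bounded in $S^2_{1/2,0}$, and turns $\Lambda$ into $\langle D\rangle$. The sharp Gårding inequality for this class [Hö2, Theorem 18.6.7] gives the lower bound $-C\|u\|_{3/4}^2$. ∎

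**The classical case.** Lemma 5(a)–(e) and the estimates of Sections 4 and 5 also hold for $\mathcal L^0$, with the same proofs. Replace $\{\,,\}_\hbar$ by $\{\,,\}$, replace $\circ$ by the ordinary product, replace $\tilde c$ by $\nabla c\cdot\Omega\eta$, and drop the $\hbar^2$ corrections. Only (H₁) is then needed.

## 4. The semigroups and their locality

Put $\sigma=\max(\varepsilon,\mu)=\kappa\varepsilon$. For $w\in\mathbb R^d$, consider words $\mathbf w$ in the letters $(z_l-w_l)/\sigma$ and $\varepsilon D_l$, and define

$$
|f|_{k,w}^2=\sum_{|\mathbf w|\le k}\|\mathbf wf\|^2 .
$$

**Proposition 7.** *The operators $\mathcal L$ and $\mathcal L^0$ generate semigroups $U_t$ and $U_t^0$ on the Schwartz space $\mathscr S$. For $0\le t\le2$, both satisfy*

$$
|U_tf|_{k,\varphi_tw}\le C_k|f|_{k,w},\qquad\|U_tf\|_s\le C_s\|f\|_s .\tag{9}
$$

*The map $U_t$ extends to a completely positive, trace-preserving contraction of the trace class. The map $U_t^0$ extends to a positive contraction of $L^1$.*

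*Proof. Weighted estimate.* Let $f(t)$ be a Schwartz solution, centre the letters at $\varphi_tw$, and put $T=\partial_t-X_0$. Let $\mathcal M^k$ consist of the sums of terms $B\mathbf w$ with $B\in\mathcal B$ and $|\mathbf w|\le k$.

Commutation with a letter $Z$ preserves $\mathcal B$. Lemma 5(a), (c) and (d) show that $[Z,X_i]$ and $[Z,T]$ lie in $\mathcal M^1$. For a position letter, the time derivative supplies the term $v_k$ in (d), and we use $\mu\le\sigma$. Hence $[\mathbf w,X_i]$ and $[\mathbf w,T]$ lie in $\mathcal M^k$ when $|\mathbf w|\le k$.

Put $F=|f|_{k,\varphi_tw}$ and $R^2=\sum_{i,\,|\mathbf w|\le k}\|X_i\mathbf wf\|^2$. Then

$$
\begin{aligned}
\operatorname{Re}\langle\mathbf wX_i^2f,\mathbf wf\rangle&=\operatorname{Re}\langle[\mathbf w,X_i]X_if,\mathbf wf\rangle-\operatorname{Re}\langle\mathbf wX_if,X_i\mathbf wf\rangle\\
&\le-\|X_i\mathbf wf\|^2+CF(F+R).
\end{aligned}
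$$

With Lemma 5(b), this gives $\frac d{dt}F^2\le-R^2+CF(F+R)\le C'F^2$. The first bound in (9) follows.

*Existence and uniqueness.* Fix the parameters and use the static letters $z_l,D_l$. The same computation gives $\operatorname{Re}(\mathcal Lf,f)_k\le C_k(f,f)_k$ in the corresponding inner products, and likewise for $\mathcal L^*$.

For these letters, $\sum\mathbf w^*\mathbf w$ is a polynomial in the harmonic oscillator. The spectral projections $\Pi$ of the oscillator are therefore orthogonal in all these inner products. So the Galerkin solutions $e^{t\Pi\mathcal L\Pi}\Pi f$ and their time derivatives are bounded in $\mathscr S$ on bounded time intervals. A subsequence converges to a Schwartz solution. Pairing with Schwartz solutions of the adjoint equation proves uniqueness, even among tempered weak solutions.

*Sobolev estimate.* We have $[X_i^2,\Lambda^s]=2[X_i,\Lambda^s]X_i+[X_i,[X_i,\Lambda^s]]$. Lemma 5(e) and (8) then give

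$$
\Lambda^s\mathcal L\Lambda^{-s}\in\mathcal L+\sum_i\Psi^0X_i+\Psi^0 .\tag{10}
$$

Consequently

$$
\operatorname{Re}\langle\Lambda^s\mathcal L\Lambda^{-s}u,u\rangle\le-\tfrac14\sum_i\|X_iu\|^2+C\|u\|^2,\tag{11}
$$

which gives the second bound in (9).

*Positivity.* Let $G=\frac1{i\hbar}H-\frac{\varepsilon^2}{2\hbar^2}\sum L_j^*L_j$. The same Galerkin argument on $\mathbb R^n$ shows that $G$ generates an $L^2$ contraction semigroup preserving $\mathscr S(\mathbb R^n)$. Put

$$\mathcal V_t\rho=e^{tG}\rho\,(e^{tG})^*,\qquad\mathcal J\rho=\frac{\varepsilon^2}{\hbar^2}\sum L_j\rho L_j^* .$$

Following Davies [Da], form the Dyson series of $\mathcal V_t$ perturbed by $\mathcal J$. Apply it to $|u\rangle\langle u|$ with $u$ Schwartz. Its terms are positive. Its partial sums have trace at most $\|u\|^2$, because $\frac d{dt}\operatorname{tr}\mathcal V_t\rho=-\operatorname{tr}\mathcal J\mathcal V_t\rho$. So the series converges in trace norm to a weak solution of (1). By uniqueness, this solution is the one given by $U_t$.

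Thus $U_t$ is Davies' minimal semigroup, which is completely positive. It preserves the trace because $\int\mathcal Lf=0$, and so it is a contraction.

Similarly, $\mathcal L^0$ is the forward generator of a stochastic differential equation with globally Lipschitz coefficients. By uniqueness, $U_t^0$ is the associated Markov evolution. ∎

## 5. The subelliptic estimate

Let $T=\partial_t-X_0$ and $P=\partial_t-\mathcal L=T-\frac12\sum X_i^2$. For $u\in C_c^\infty(\mathbb R;\mathscr S)$, norms and inner products in this section include integration in $t$. Put $Q(u)=\|Pu\|+\|u\|$. Since $T+T^*\in\mathcal B$,

$$
\sum_i\|X_iu\|^2\le2\operatorname{Re}\langle Pu,u\rangle+C\|u\|^2\lesssim Q(u)^2 .\tag{12}
$$

**Proposition 8.** *For each resolved $c$ there is $\nu\in(0,1]$ such that*

$$
\|Y_cu\|_{\nu-1}\lesssim Q(u).\tag{13}
$$

*Proof.* By (12), the estimate holds for the $q_i$ with $\nu=1$. It remains true when $\nu$ is decreased. We show that both rules preserve it.

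**Step 1: rule (R1).** Suppose (13) holds for $Y=Y_c$. Put $X=X_i$ and $Z=[X,Y]\in\Sigma^1$, and let $A=\Lambda^{\nu-2}Z\in\Sigma^{\nu-1}$. Then

$$
\|Zu\|_{\nu/2-1}^2=\langle[X,Y]u,Au\rangle=-\langle Yu,XAu\rangle+\langle Xu,YAu\rangle .
$$

By (8), $[X,A]$ and $[Y,A]$ lie in $\Psi^{\nu-1}$. The right side is therefore bounded by a constant times

$$
\|Yu\|_{\nu-1}\big(\|Xu\|+\|u\|\big)+\|Xu\|\big(\|Yu\|_{\nu-1}+\|u\|\big)\lesssim Q(u)^2 .
$$

By Lemma 5(a), $\varepsilon\{q_i,c\}$ satisfies (13) with exponent $\nu/2$.

**Step 2: pairing with the drift.** Let $c,e$ be admissible, and suppose (13) holds for $Y=Y_c$. Put $A=\Lambda^{\nu/2-2}Y_e\in\Sigma^{\nu/2-1}$. We claim that

$$
|\langle Y_{Vc}u,Au\rangle|\lesssim Q(u)^2 .\tag{14}
$$

By Lemma 5(c) and (12), it suffices to bound $\langle[T,Y]u,Au\rangle$. Lemma 5(c) and (e) give $[T,A]\in\Psi^{\nu/2-1}$. Since $T^*\in-T+\mathcal B$,

$$
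\langle[T,Y]u,Au\rangle=-\langle A^*Yu,Tu\rangle+\langle Tu,YAu\rangle+O\big(\|Yu\|_{\nu/2-1}\|u\|\big).
$$

It remains to bound $\langle Tu,Gu\rangle$ for $G=A^*Y$ and $G=YA$. In both cases $G\in\Psi^{\nu/2-1}Y+\Psi^{\nu/2-1}$, so

$$
\|Gu\|_{\nu/2}\lesssim\|Yu\|_{\nu-1}+\|u\|\lesssim Q(u).\tag{15}
$$

Up to sign, $G$ is a product of $Y_c$, $Y_e$ and $\Lambda^{\nu/2-2}$. Leibniz' rule and Lemma 5 give $[T,G]\in\Psi^{\nu/2}$ and $[X_i,G]\in\Sigma^{\nu/2}$. By (8), $[X_i,[X_i,G]]\in\Psi^{\nu/2}$. Hence

$$
PG\in GP+\sum_i\Psi^{\nu/2}X_i+\Psi^{\nu/2},\qquad G\in\Psi^{\nu/2}.
$$

It follows that $|\langle PGu,Gu\rangle|\lesssim Q(u)\|Gu\|_{\nu/2}$. Apply the first inequality in (12) to $Gu$, and use (15). This gives $\|X_iGu\|\lesssim Q(u)$. Finally,

$$
|\langle Tu,Gu\rangle|\le\|Pu\|\,\|Gu\|+\tfrac12\sum_i\|X_iu\|\,\|X_iGu\|\lesssim Q(u)^2,
$$

which proves (14).

**Step 3: rule (R2).** Suppose (2) holds, and the $c_i$ and $c_k'$ satisfy (13) with a common exponent $\nu$. Evaluate (2) at $(z^+,z^-)$ and divide by $\mu^2$. This gives

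$$
C\sum_i\tilde c_i^{\,2}+\sum_k\widetilde{Vc_k'}\,\tilde e_k-\tilde g^{\,2}\ge0 .
$$

The left side is a symbol of class $\Sigma^2$. Also $\mathbf{Op}_\varepsilon(\tilde c\tilde e)\in Y_e^*Y_c+\Psi^1$. Apply Lemma 6 to $u'=\Lambda^{\nu/4-1}u$:

$$
\|Y_gu'\|^2\le C\sum_i\|Y_{c_i}u'\|^2+\sum_k\operatorname{Re}\langle Y_{Vc_k'}u',Y_{e_k}u'\rangle+C'\|u'\|_{3/4}^2 .
$$

We have $\|u'\|_{3/4}\le\|u\|$. Commuting the powers of $\Lambda$ past the $Y$'s changes each term by $O(\|u\|^2)$, by (8). The first sum is then controlled by (13), and the second by (14). So $g$ satisfies (13) with exponent $\nu/4$. ∎

**Proof of Theorem 1(a).** We have $Y_{x_k}=\varepsilon\partial_{p_k}$ and $Y_{p_k}=-\varepsilon\partial_{x_k}$. Thus (H₂) and Proposition 8 give $\|u\|_\nu\lesssim Q(u)$ for some $\nu>0$.

By (11), $\sum\|X_iu\|\lesssim\|\Lambda^sP\Lambda^{-s}u\|+\|u\|$. By (10), $Q(u)$ obeys the same bound. Replacing $u$ by $\Lambda^su$ yields

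$$
\|u\|_{s+\nu}\lesssim\|Pu\|_s+\|u\|_s\qquad(s\in\mathbb R).\tag{16}
$$

Let $F(\tau)=U_\tau f$ with $f\in\mathscr S$, and let $0<t\le2$. Choose cutoffs $\chi_0,\dots,\chi_k\in C_c^\infty((0,t);[0,1])$ such that $\chi_j=1$ on $\operatorname{supp}\chi_{j+1}$, $\chi_k=1$ on $[t/3,2t/3]$, and $|\chi_j'|\lesssim1/t$. Since $P(\chi_jF)=\chi_j'F$, iterating (16) and using (9) gives

$$
\|\chi_kF\|_{s+k\nu}\lesssim t^{-k}\|\chi_0F\|_s\lesssim t^{1/2-k}\|f\|_s .
$$

By (9) again, the left side is at least $c\,t^{1/2}\|U_tf\|_{s+k\nu}$. Taking $k$ large proves (a). ∎

The same proof gives Theorem 1(a) for $U_t^0$ under (H₁).

## 6. From $L^2$ to the trace norm

Let $\mathfrak X$ and $\mathfrak X'$ each denote either $L^1$ or the trace class. The Schwartz space is dense in both, and translations are isometries of both.

Fix $\chi\in C_c^\infty(\{|\eta|<2\})$ with $\chi=1$ on the unit ball, and put $\pi_K=\chi(\varepsilon D/K)$ for $K\ge1$. Writing Fourier multipliers as convolutions gives

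$$
\|(\varepsilon D)^\alpha\pi_K\|_{\mathfrak X\to\mathfrak X}\lesssim K^{|\alpha|}.\tag{17}
$$

Call a family of operators $W$ *local* if to each $w$ one can assign a point $w'$ so that, for every $k$,

$$|Wf|_{k,w'}\le C_k|f|_{M(k),w}.$$

The constants $C_k$ and $M(k)$ must be uniform in $w$ and over the family.

Products of local families are local. By (9), $U_t$ and $U_t^0$ are local for $t\le2$. Bounded subsets of $\Psi^m$ are local with $M(k)=k+\max(\lceil m\rceil,0)$, because commutation with a letter preserves $\Psi^m$. In particular, the $\pi_K$ form a local family.

**Lemma 9.** *For a local family there is $N$, depending only on $d$ and the function $M$, such that*

$$
\|W\|_{\mathfrak X\to\mathfrak X'}\lesssim\kappa^{C_d}\,\|W\Lambda^N\|_{L^2\to L^2}^{1/2}.
$$

*Proof.* We need two inequalities. The standard trace-class criterion [DS, Chapter 9], after rescaling, says

$$\|f\|_{\rm tr}\lesssim\sum_{|\alpha|\le d+1}\hbar^{|\alpha|/2}\|\partial^\alpha f\|_{L^1}.$$

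We have $\hbar^{1/2}\le\kappa^{1/2}\varepsilon$ and $\sigma=\kappa\varepsilon$. So Cauchy–Schwarz gives, with $k=2d+1$ and any $w$,

$$
\|f\|_{\mathfrak X}\lesssim\kappa^C\varepsilon^{d/2}|f|_{k,w}.\tag{18}
$$

The second inequality is

$$
\int|\langle f,g(\cdot-w)\rangle|\,dw\le\|f\|_{\mathfrak X}\|g\|_{\mathfrak X}.\tag{19}
$$

For $L^1$ this is Young's inequality. For the trace class it is Werner's inequality [We]. It follows for rank-one operators from Moyal's identity and Cauchy–Schwarz, and in general from the singular value decomposition.

Fix $g\in\mathscr S$ with $\|g\|=1$, and set

$$g_{w,\eta}(z)=\varepsilon^{-d/2}g\big((z-w)/\varepsilon\big)e^{i\eta\cdot(z-w)/\varepsilon}.$$

For $f\in\mathscr S$,

$$
f=(2\pi\varepsilon)^{-d}\iint\langle f,g_{w,\eta}\rangle\,g_{w,\eta}\,dw\,d\eta .\tag{20}
$$

We have $|g_{w,\eta}|_{j,w}\lesssim\langle\eta\rangle^j$. With $A=\|W\Lambda^N\|_{L^2\to L^2}$, we also have $\|Wg_{w,\eta}\|\lesssim A\langle\eta\rangle^{-N}$.

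The identity $\|\mathbf wu\|^2=\langle u,\mathbf w^*\mathbf wu\rangle$ gives $|u|_{k,w'}^2\lesssim\|u\|\,|u|_{2k,w'}$. By locality and (18),

$$
\|Wg_{w,\eta}\|_{\mathfrak X'}\lesssim\kappa^C\varepsilon^{d/2}A^{1/2}\langle\eta\rangle^{(M(2k)-N)/2}.
$$

By (18) and (19),

$$\int|\langle f,g_{w,\eta}\rangle|\,dw\lesssim\kappa^C\varepsilon^{d/2}\langle\eta\rangle^k\|f\|_{\mathfrak X}.$$

Apply $W$ to (20) and insert these two bounds. The powers of $\varepsilon$ cancel, and the $\eta$-integral converges for $N>M(2k)+2k+2d$. ∎

At low frequencies we need a bound with no power of $\kappa$.

**Lemma 10.** *If $E\in\mathcal D^4$, $R\ge1$ and $\mu R\le1$, then $\|E\pi_R\|_{\mathfrak X\to\mathfrak X}\lesssim R^4$.*

*Proof.* We have $\pi_R=\chi(\hbar D/2)\pi_R$. By (17), it suffices to bound $B\chi(\hbar D/2)$ for $B\in\mathcal B$. This operator is $\mathbf{Op}_\hbar(r)$ with $r\in S(\langle\zeta\rangle^{-N})$ for every $N$. Its kernel is $O(\hbar^{-d}\langle(z-z')/\hbar\rangle^{-d-1})$, so it is bounded on $L^1$.

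For the trace class, regard $r$ as a function of $(z^+,z^-)$. Choose a real $\phi\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{j\in\mathbb Z^d}\phi(z-j)^2=1$, and put $\phi_{jk}(z)=\phi(z-j)e^{ik\cdot z}$. Expand $\phi(z^+-j)\phi(z^--j')r$ in Fourier series. This gives

$$
r=\sum_{j,j',k,k'}c_{jj'kk'}\,\phi_{jk}(z^+)\phi_{j'k'}(z^-),\qquad|c_{jj'kk'}|\le C_N\langle(j-j',k,k')\rangle^{-N}.
$$

For every choice of signs, $\sum_j\pm\phi_{jk}$ lies in $S(1)$, with seminorms polynomially bounded in $k$. Averaging the squared $L^2$ bound over the signs yields

$$\sum_j\|\operatorname{Op}(\phi_{jk})u\|^2\lesssim\langle k\rangle^C\|u\|^2 .$$

By (5), the image of $|u\rangle\langle u'|$ has trace norm at most

$$\sum|c_{jj'kk'}|\,\|\operatorname{Op}(\phi_{jk})u\|\,\|\operatorname{Op}(\phi_{j',-k'})u'\| .$$

Cauchy–Schwarz in $j$, with $j-j'$, $k$ and $k'$ fixed, bounds this by $C\|u\|\|u'\|$. The singular value decomposition completes the proof. ∎

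**Proof of Theorem 1(b).** Since $U_t$ contracts the trace norm, we may assume $t\le1$. The $L^1$ bound follows from Lemma 9 and Theorem 1(a).

For the trace bound we may assume $\alpha\neq0$. Let $K=\kappa^{\delta/|\alpha|}$. By (17),

$$\|(\varepsilon D)^\alpha\pi_KU_t\|_{\rm tr\to tr}\lesssim\kappa^\delta .$$

The family $W=(\varepsilon D)^\alpha(1-\pi_K)U_t$ is local. By Theorem 1(a), $\|W\Lambda^N\|_{L^2\to L^2}\le C_jK^{-j}t^{-N_j}$ for every $j$. Choose $j\ge2C_d|\alpha|/\delta$, so that $\kappa^{C_d}K^{-j/2}\le1$, and apply Lemma 9.

The last assertion of the theorem follows by Sobolev embedding. ∎

## 7. The correspondence

**Proof of Theorem 2.** Put $K=\kappa^{\delta/8}$, so that $\theta=\theta_0K^8$. Since $\mu^2K^8=\varepsilon\theta\le1$, we have $\mu K^2\le1$. Let $R_t=U_t-U_t^0$. By Lemma 5(f),

$$
R_t=\theta_0\int_0^tU_{t-s}EU_s^0\,ds=\theta_0\int_0^tU_{t-s}^0EU_s\,ds .\tag{21}
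$$

**Low frequencies.** We claim, without any bracket condition, that

$$
\|R_t\pi_K\|_{\mathfrak X\to\mathfrak X}\lesssim\theta\qquad(0\le t\le2).\tag{22}
$$

Consider first the trace norm. By (9), for every $j$,

$$
\|E(1-\pi_{K^2})U_s^0\pi_K\Lambda^N\|_{L^2\to L^2}\lesssim K^{-2j}K^{j+4+N}.
$$

For $j$ large, Lemma 9 shows that $E(1-\pi_{K^2})U_s^0\pi_K$ is uniformly bounded on the trace class. Lemma 10 gives $\|E\pi_{K^2}\|_{\rm tr\to tr}\lesssim K^8$.

Now use the first formula in (21), the contractivity of $U_t$, and $U_s^0=U_s-R_s$. For $f\in\mathscr S$ we obtain

$$
\|R_t\pi_Kf\|_{\rm tr}\le C\theta\|f\|_{\rm tr}+C\theta\int_0^t\|R_s\pi_Kf\|_{\rm tr}\,ds .
$$

Gronwall's lemma gives (22). For $L^1$, exchange the roles of $U$ and $U^0$ and use the second formula in (21).

**High frequencies.** Let $1\le\tau\le2$. We claim that

$$
\|R_\tau(1-\pi_K)S\|_{\mathfrak X\to\mathfrak X}\lesssim\theta_0\tag{23}
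$$

in each of three cases:

1. $S=1$, under (H₂);
2. $S=U_\tau^0$, under (H₁);
3. $S=\Lambda^{-m}$, with $m$ large and even.

In each case $W=U_{\tau-s}EU_s^0(1-\pi_K)S$ is local, with a function $M$ independent of $m$. For any prescribed $j$ we have $\|W\Lambda^N\|_{L^2\to L^2}\lesssim K^{-j}$, for the following reasons.

- In case 1, one of $s$ and $\tau-s$ is at least $1/2$. The corresponding factor gains arbitrarily many derivatives, and the other obeys (9).
- In case 2, $S$ gains arbitrarily many derivatives.
- In case 3, take $m\ge j+N+4$.

Lemma 9 and (21) now give (23).

**Long times.** Write $t=k\tau$ with $k$ a positive integer and $\tau\in[1,2]$.

Under (H₂), (22) and (23) give $\|R_\tau\|_{\mathfrak X\to\mathfrak X}\le C\theta$. One of $U_\tau$ and $U_\tau^0$ is a contraction of $\mathfrak X$. Expanding the $k$-th power of the other gives $\|R_t\|_{\mathfrak X\to\mathfrak X}\le(1+C\theta)^k-1$. This proves (a).

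For (b), put $A=\|\Lambda^mf\|_{\rm tr}$. Then $\|f\|_{\rm tr}\le A$, because $\Lambda^{-m}$ is convolution with a probability density. Put $f_j=U^0_{j\tau}f$ and $e_j=\|R_{j\tau}f\|_{\rm tr}$, so that $\|f_j\|_{\rm tr}\le A+e_j$. By (22) and (23),

$$
\|R_\tau f_0\|_{\rm tr}\lesssim\theta A,\qquad\|R_\tau f_j\|_{\rm tr}\lesssim\theta\big(\|f_j\|_{\rm tr}+\|f_{j-1}\|_{\rm tr}\big)\quad(j\ge1).
$$

Since $R_{k\tau}f=\sum_{j<k}U_{(k-1-j)\tau}R_\tau f_j$, we get $e_k\le C\theta\sum_{j<k}(A+e_j)$. By induction, $e_k\le((1+C\theta)^k-1)A$. ∎

**Proof of Corollary 3.** By the semigroup property, it suffices to treat $t=1$. Let $G=e^{-\hbar|D|^2/4}$. For a state $f$, the function $Gf$ is its Husimi function, which is nonnegative. Hence $U_1^0Gf\ge0$.

Since $\hbar\le\varepsilon^2$, we can write $1-G=(\hbar/\varepsilon^2)A$ with $A\in\Psi^2$. Then

$$
U_1-U_1^0G=\theta_0\int_0^1U_{1-s}EU_s^0\,ds+\frac\hbar{\varepsilon^2}U_1^0A .
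$$

The operators $U_{1-s}EU_s^0$ and $U_1^0A$ are local and gain arbitrarily many derivatives. Since $\kappa=1$, Lemma 9 bounds them uniformly from the trace class to $L^1$. Finally, $\theta_0=\mu\hbar/\varepsilon^2\le\hbar/\varepsilon^2$. ∎

## 8. Necessity

**Proof of Theorem 4(a).** Fix $z\ne z'$ and $\mu\in(0,1]$. Let $\varepsilon\to0$ with $\hbar=\mu\varepsilon$. Let $\psi_t$ and $\psi_t'$ be the evolutions under $e^{-itH/\hbar}$ of the coherent states at $z$ and $z'$.

Propagation of coherent states [CR] gives, for $c\in S_{(1)}$ and $k=1,2$,

$$
\big\|(\operatorname{Op}(c)-c(\varphi_tz))^k\psi_t\big\|=O(\hbar^{k/2}),
$$

uniformly for $t\le t_0$. The same holds for $\psi_t'$ and $z'$. Put $\omega_t=|\psi_t\rangle\langle\psi_t'|$. In Hilbert–Schmidt norm,

$$
Y_c^k\omega_t=\Big(\frac{c(\varphi_tz)-c(\varphi_tz')}{i\mu}\Big)^k\omega_t+o(1).
$$

For real data, $U_t$ is a Hilbert–Schmidt contraction. So Duhamel's formula gives

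$$U_{t_0}\omega_0=e^{-\Gamma(z,z')/(2\mu^2)}\omega_{t_0}+o(1).$$

Pair this with $Y_c\omega_{t_0}$, where $c$ runs over the coordinates. The skew-symmetry of $Y_c$ and the assumed estimate give

$$
\mu^{-1}|\varphi_{t_0}z-\varphi_{t_0}z'|\,e^{-\Gamma(z,z')/(2\mu^2)}\le C .
$$

The flow is bi-Lipschitz. Choose $\mu=c_1\min(1,|z-z'|)$ with $c_1$ a sufficiently small constant. Then the last inequality forces $\Gamma\ge2\mu^2$, which is the first claim.

Now let the data be analytic. The function $t\mapsto\ell_j(\varphi_tz)$ is analytic, with derivatives $V^k\ell_j(z)$ at $t=0$. Since $\Gamma>0$ off the diagonal, the functions $V^k\ell_j$ separate points. Letting $z'\to z$ in the lower bound shows, in the same way, that their differentials span at every point.

On a closed ball, finitely many of them therefore define an immersion. This gives (3) for nearby pairs. The remaining pairs form a compact set, so finitely many more of the $V^k\ell_j$ separate them uniformly. ∎

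**Proof of Theorem 4(b).** We have $\sum_j|\nabla\ell_j\cdot y|^2=|y|^2$, so (H₁) holds. Conjugation by $\operatorname{Op}(e^{\pm ix})$ or $\operatorname{Op}(e^{\pm ip})$ translates the Wigner function by $\hbar$. A direct computation gives

$$
\mathcal L^0=-\frac{\varepsilon^2}2|D|^2,\qquad\mathcal L=\frac{\varepsilon^2}{\hbar^2}\big(\cos\hbar D_x+\cos\hbar D_p-2\big).
$$

The operator $\mathcal L$ is a bounded Fourier multiplier, so $U_t$ is invertible on every Sobolev space. For example, a pure state with infinite position variance never acquires a Wigner function in $H^1$.

Now consider the functional $\operatorname{tr}\big(\rho\operatorname{Op}(e^{2\pi ip/\hbar})\big)$. It has norm one on the trace class, and its values on states come arbitrarily close to $1$. It is conserved by $U_t$. Under $U_t^0$ it is multiplied by $e^{-2\pi^2t/\mu^2}\le e^{-2\pi^2t}$. This proves the lower bound. ∎
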